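\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Irr}{\operatorname{irrep}}

\begin{document}

\title[Simple modules of the double of the Jordan plane]
{On the simple modules and the center of the double of the Jordan plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

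\begin{abstract}
Andruskiewitsch, Dumas and Pe\~na Pollastri proved that, in characteristic zero,
the double of the Jordan plane has the same finite-dimensional simple modules as
$\spl_2$. We deduce this from the defining relations by taking traces of three
commutators. We also shorten their computation of the center.
\end{abstract}
\maketitle

\section{Introduction}

We work over a field $\ku$ of characteristic $0$. The double of the Jordan plane
is a Hopf algebra $\D$, constructed in \cite{ap}, with generators $x$, $y$,
$g^{\pm1}$, $\zeta$, $u$, $v$. Setting $x=u=0$ and $g=1$ gives a surjection
$\pi\colon \D\to U(\spl_2(\ku))$. The purpose of this note is to give a simpler
proof of the main theorem of \cite{adp}, which is Theorem 3.11 there:

\medbreak
\textbf{Theorem \ref{thm:simple}.}
\emph{Pulling back along $\pi$ is a bijection $\Irr U(\spl_2(\ku))\to\Irr\D$.}

\medbreak
Most of the proof in \cite{adp} is spent showing that $g-1$ is nilpotent on
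finite-dimensional modules. It starts from the classification of the
finite-dimensional simple modules over $\ku\langle g^{\pm1},u,v\rangle$, induces
twice, and analyzes the resulting Verma modules by means of the PBW basis and of
commutation formulas for powers of the generators. The Jacobson radical and
Burnside's theorem finish the argument. A second proof can be extracted from the
work of Brown and Stafford. They show in \cite[Lemma 3.3]{bs} that a finitely
generated module killed by a nonzero polynomial in $x$ is killed by a power of
$\ker\pi$. That lemma, which also covers infinite-dimensional modules, relies on
the prime ideals of the Jordan plane, on noetherianity and on the stability of
radicals under derivations.

\medbreak
Our observation is that every positive power of $1-g$ is a commutator, because
$1-g=[u,y]$ commutes with $u$. With this, the proof in Section \ref{sec:simple}
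needs only the defining relations and linear algebra, and $\ku$ need not be
algebraically closed. The mechanism is classical: it is the trace proof of
Jacobson's lemma \cite{jac}, which says that a commutator of matrices $[A,B]$
commuting with $A$ is nilpotent. Traces were already used for $x$ and $u$ in
\cite[Proposition 3.9]{adp}. Our last step, which replaces
\cite[Lemma 3.10]{adp}, is the common kernel argument familiar from Engel's
theorem.

\medbreak
Section \ref{sec:center} is an independent complement. There we reprove the other
two theorems of \cite{adp}, namely 4.10 on the center of $\D$ and 4.8 on a
localization of $\D$; see also \cite[\S 3.3]{bs} for the latter.

\subsection*{Conventions}
We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$ and $[a,b]=(\ad a)(b)=ab-ba$.
Modules are left modules. For an algebra $A$, $\cZ(A)$ stands for its center and
$\Irr A$ for the set of isomorphism classes of its finite-dimensional simple
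modules.

\section{The algebra \texorpdfstring{$\D$}{D}}\label{sec:double}

The coalgebra structure plays no role below. We arrange the relations of
\cite[Proposition 2.3]{ap} as follows.

\begin{definition}
The algebra $\D$ has generators $x$, $u$, $g^{\pm1}$, $y$, $\zeta$, $v$. The
relations say that $g$ and $g^{-1}$ are mutually inverse, that $x$, $u$, $g$
commute with each other, and that
\begin{equation}\label{eq:table}
\begin{aligned}
{[y,x]}&=-\tfrac12x^2, &\qquad [y,u]&=g-1, &\qquad [y,g]&=-gx,\\
{[\zeta,x]}&=x, & [\zeta,u]&=-u, & [\zeta,g]&=0,\\
{[v,x]}&=1-g+xu, & [v,u]&=-\tfrac12u^2, & [v,g]&=gu,
\end{aligned}
\end{equation}
\begin{equation}\label{eq:rest}
[\zeta,y]=y,\qquad [\zeta,v]=-v,\qquad [v,y]=-g\zeta+yu.
\end{equation}
\end{definition}

When $x=u=0$ and $g=1$, the only relations left are $[\zeta,y]=y$,
$[\zeta,v]=-v$ and $[v,y]=-\zeta$. In terms of $e=4v$, $f=\frac12y$ and
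$h=-2\zeta$, they read $[h,f]=-2f$, $[h,e]=2e$ and $[e,f]=h$. This defines the
projection
\begin{equation}\label{eq:pi}
\pi\colon\D\longrightarrow \D/(x,u,1-g)\simeq U(\spl_2(\ku)).
\end{equation}

\section{Finite-dimensional simple modules}\label{sec:simple}

\begin{lemma}\label{lem:nilpotent}
The elements $x$, $u$ and $1-g$ are nilpotent on every finite-dimensional
$\D$-module $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:table}, $x=[\zeta,x]$, $u=[u,\zeta]$ and $1-g=[u,y]$. As $x$, $u$,
$g$ commute, for all $n\in\N$ we get
\[
x^n=[\zeta x^{n-1},x],\qquad u^n=[u,\zeta u^{n-1}],\qquad
(1-g)^n=[u,y(1-g)^{n-1}].
\]
So all these powers have trace $0$ on $M$. Since the characteristic is $0$,
Newton's identities show that each of $x$, $u$, $1-g$ has characteristic
polynomial $X^{\dim M}$.
\end{proof}

\begin{theorem}\label{thm:simple}
Pulling back along $\pi$ is a bijection $\Irr U(\spl_2(\ku))\to\Irr\D$.
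\end{theorem}

\begin{proof}
By \eqref{eq:pi}, pulling back identifies $\Irr U(\spl_2(\ku))$ with the set of
those $M\in\Irr\D$ that are killed by $x$, $u$ and $1-g$. Thus, given
$M\in\Irr\D$, we must show that $M$ equals
\[
N=\{m\in M: xm=um=(1-g)m=0\}.
\]
By Lemma \ref{lem:nilpotent}, $N$ is the common kernel of three commuting
nilpotent operators, so $N\ne0$. Let $a\in\{x,u,1-g\}$ and let $d$ be one of the
generators of $\D$. Then $[a,d]$ is $0$ or, up to sign, an entry of
\eqref{eq:table}; and every entry of \eqref{eq:table} kills $N$. Hence
\[
a(dm)=d(am)+[a,d]m=0,\qquad m\in N.
\]
So $N$ is a nonzero submodule of the simple module $M$, that is, $N=M$.
\end{proof}

\section{Localizations and the center}\label{sec:center}

\subsection{Preliminaries}\label{subsec:prelim}
Let $\cO$ be the commutative subalgebra generated by $x$, $u$, $g^{\pm1}$. In this
section we use the PBW theorem \cite[Proposition 2.3]{ap}: the monomials
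$x^ny^lg^m\zeta^ku^iv^j$, with $m\in\Z$ and the other exponents in $\N_0$, are a
basis of $\D$. It has two standard consequences, cf.\ \cite[Section 3]{bs}.

\medbreak
\noindent$\bullet$ Filter $\D$ by giving degree $0$ to $\cO$ and degree $1$ to
$y$, $\zeta$, $v$. The relations show that $\gr\D$ is commutative. By induction,
each term of the filtration is spanned by the PBW monomials with $l+k+j$ at most
its degree. Hence $\gr\D$ is the polynomial ring
$\cO[\bar y,\bar\zeta,\bar v]$ over $\cO=\ku[x,u,g^{\pm1}]$, and $\D$ is a domain.

\medbreak
\noindent$\bullet$ If $a\in\cO$, then $\ad a$ lowers the degree. Given $d\in\D$,
expanding $(\ad a)^n(d)=0$ for large $n$ yields $a^nd\in\D a$ and $da^n\in a\D$.
So any multiplicative subset $T$ of $\cO\setminus\{0\}$ is an Ore set in $\D$.
The filtration extends to $T^{-1}\D=T^{-1}\cO\otimes_{\cO}\D$, and
\begin{equation}\label{eq:gr}
\gr (T^{-1}\D)=(T^{-1}\cO)[\bar y,\bar\zeta,\bar v].
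\end{equation}

\subsection{A change of generators}
Put $r=g-1-\frac12ux$. We borrow from \cite[Section 4]{adp} the elements
\[
q=ux+2(1+g),\qquad s=xv+uy+r\zeta-2(1+g).
\]
The following relations are known, cf.\ \cite[Lemma 2.1]{bs}; we verify them here.

\begin{lemma}\label{lem:qs}
Both $q$ and $s$ commute with $\cO$ and with $\zeta$. Moreover,
$[y,q]=-\frac12xq$ and $[y,s]=-\frac12xs$.
\end{lemma}

\begin{proof}
The derivation $\ad\zeta$ kills $g$, $\zeta$, $ux$, $xv$ and $uy$, hence $q$ and
$s$. Next, $q\in\cO$, and the three columns of \eqref{eq:table} give
\begin{align*}
[s,x]&=x(1-g+xu)-\tfrac12ux^2+rx=0,\\
[s,u]&=-\tfrac12xu^2+u(g-1)-ru=0,\\
[s,g]&=xgu-ugx=0.
\end{align*}
From $[y,ux]=xr$ we get $[y,q]=xr-2xg=-\frac12xq$ and $[y,r]=-xg-\frac12xr$.
Finally, $[y,v]=g\zeta-uy+1-g$, so that
\begin{align*}
[y,s]&=-\tfrac12x^2v+x(g\zeta-uy+1-g)+(g-1)y\\
&\qquad-(xg+\tfrac12xr)\zeta-ry+2xg\\
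&=-\tfrac12x^2v-\tfrac12xuy-\tfrac12xr\zeta+x(1+g)=-\tfrac12xs.\qedhere
\end{align*}
\end{proof}

Let $\D_x\subset\D'$ be the localizations of $\D$ obtained by inverting $x$,
respectively $x$ and $q$. By Lemma \ref{lem:qs}, the elements $x^{\pm1}$,
$g^{\pm1}$, $q$, $s$ generate a commutative subalgebra $\cC$ of $\D_x$. Set
\[
\eta=-2x^{-1}y-\zeta.
\]
(This is $qp-\zeta$ in the notation of \cite{adp}. A similar substitution is used
in \cite[\S 3.1]{lu} for the subalgebra $\ku\langle g^{\pm1},x,y\rangle$.) Then
$[\zeta,\eta]=0$, and $[\eta,c]=-2x^{-1}[y,c]-[\zeta,c]$ for $c\in\cC$. Thus $x$,
$g$, $q$, $s$ are eigenvectors of $\ad\zeta$ with eigenvalues $1,0,0,0$, and of
$\ad\eta$ with eigenvalues $0,2,1,1$. In other words,
\begin{equation}\label{eq:weights}
[\zeta,c]=a\,c,\qquad [\eta,c]=(2b+i+j)\,c\qquad\text{for } c=x^ag^bq^is^j.
\end{equation}

\begin{prop}\label{prop:basis}
The monomials $x^ag^bq^is^j\zeta^k\eta^l$, with $a,b\in\Z$ and $i,j,k,l\in\N_0$,
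are a basis of $\D_x$. Allowing $i\in\Z$ gives a basis of $\D'$.
\end{prop}

\begin{proof}
Once $x$ is inverted, replacing $u$ by $q$ is an invertible change of variable.
So the $x^ag^bq^i$ are a basis of $\cO[x^{-1}]$, respectively of
$\cO[x^{-1},q^{-1}]$. The symbols of $s$, $\eta$, $\zeta$ are
\[
x\bar v+u\bar y+r\bar\zeta,\qquad -2x^{-1}\bar y-\bar\zeta,\qquad \bar\zeta.
\]
They arise from $\bar v$, $\bar y$, $\bar\zeta$ by a triangular substitution of
determinant $-2$. By \eqref{eq:gr}, the symbols of our monomials are a basis of
the associated graded algebra, which suffices.
\end{proof}

\subsection{The center}
Let $z=g^{-1}q^2$, $\omega=g^{-1}qs$ and $\theta=g^{-1}s^2$.

\begin{theorem}\label{thm:center}
We have $\cZ(\D)=\ku[z,\omega,\theta]\simeq\ku[X,Y,Z]/(XZ-Y^2)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:basis}, an element $w\in\cZ(\D_x)$ is uniquely a
polynomial $P(\zeta,\eta)$ with left coefficients in $\cC$. By
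\eqref{eq:weights},
\[
w=x^{-1}wx=P(\zeta+1,\eta),\qquad w=g^{-1}wg=P(\zeta,\eta+2).
\]
In characteristic $0$ this forces $P$ to be constant, i.~e.\ $w\in\cC$. Now an
element of $\cC$ is central exactly when it commutes with $\zeta$ and $\eta$. By
\eqref{eq:weights} again, $\cZ(\D_x)$ has the basis
\begin{equation}\label{eq:center}
g^{-(i+j)/2}q^is^j,\qquad i,j\in\N_0,\quad i+j\text{ even}.
\end{equation}
All these elements lie in $\D$, so $\cZ(\D)=\D\cap\cZ(\D_x)=\cZ(\D_x)$. Sending
\eqref{eq:center} to $X_1^iX_2^j$ is an algebra isomorphism onto
$\ku[X_1^2,X_1X_2,X_2^2]\simeq\ku[X,Y,Z]/(XZ-Y^2)$, and it takes $z$, $\omega$,
$\theta$ to the three generators.
\end{proof}

\subsection{The Weyl algebra}
Given a commutative algebra $S$, let $A'_2(S)$ be the second Weyl algebra over
$S$, with $[p_i,q_j]=\delta_{ij}$ and with $q_1$, $q_2$ inverted. In terms of
$h_i=q_ip_i$, it is the $S$-algebra generated by $q_1^{\pm1}$, $q_2^{\pm1}$,
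$h_1$, $h_2$ subject to
\begin{equation}\label{eq:weyl}
[q_1,q_2]=[h_1,h_2]=0,\qquad [h_i,q_j]=\delta_{ij}q_j.
\end{equation}
Let $z'=q^{-1}s\in\D'$.

\begin{theorem}\label{thm:weyl}
The elements $z$, $z'$ are algebraically independent, the center of $\D'$ is
$S=\ku[z^{\pm1},z']$, and $\D'\simeq A'_2(S)$.
\end{theorem}

\begin{proof}
Allowing $i\in\Z$ in the previous proof, we see that $\cZ(\D')$ has the basis
$g^{-b}q^{2b-j}s^j=z^b(z')^j$, $b\in\Z$, $j\in\N_0$. This gives the first two
claims. The elements $x$, $q$, $\zeta$, $\eta$ satisfy the relations
\eqref{eq:weyl} of $q_1$, $q_2$, $h_1$, $h_2$, so they define a map of
$S$-algebras $A'_2(S)\to\D'$. It takes the monomials
$z^b(z')^jq_1^aq_2^ih_1^kh_2^l$, which span $A'_2(S)$, to
$x^ag^{-b}q^{2b-j+i}s^j\zeta^k\eta^l$. These run exactly once through the basis
of Proposition \ref{prop:basis}, so the map is bijective.
\end{proof}

\end{document}
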